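\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\C{\mathbb{C}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\la{\lambda}
\def\de{\delta}
\def\ve{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Area}{\operatorname{Area}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Dynamics Theorem for properly embedded minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Dynamics Theorem of Meeks, P\'erez and Ros describes the non-flat surfaces that arise as
limits of divergent dilations of a properly embedded minimal surface in $\R^3$. Its known proof
rests on their Quadratic Curvature Decay Theorem, and through it on their Local Removable
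Singularity Theorem. We give a proof that assumes neither. It is based on a half-space theorem for
minimal surfaces in $\R^3-\{\vec 0\}$, which we prove by following the surface over horizontal
rays. One auxiliary clause of the original statement, on closures of invariant sets, is proved in
an amended form.
\end{abstract}

\section{Introduction.}

This paper gives a short proof of the {\it Dynamics Theorem} of Meeks, P\'erez and Ros~\cite{dyn}
(Theorem~\ref{dynamics} below). The hard part of that theorem is to show that a properly embedded
minimal surface of infinite total curvature has at least one non-flat limit under divergent
dilations. We derive this from the monotonicity formula and a half-space theorem
(Theorem~\ref{half}) whose proof takes about a page.

We first fix notation. The open ball in $\R^3$ with center $p$ and radius $s$ is $\B(p,s)$, and
$\B(s)=\B(\vec 0,s)$. We write $R=|x|$ and $r=\sqrt{x_1^2+x_2^2}$. On a surface in $\R^3$, $g$ is
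the induced metric, $K$ is the Gaussian curvature and $v^\perp$ is the normal part of a vector $v$.
A surface in $\R^3-\{\vec 0\}$ is {\it complete outside the origin} if its divergent paths of
finite length all tend to $\vec 0$. In that case the scale-invariant metric $\wt g=R^{-2}g$ is
complete.

\begin{theorem}[Punctured Half-space Theorem]\label{half}
Let $L\subset\{x_3\geq 0\}-\{\vec 0\}$ be a connected, injectively immersed minimal surface
without boundary. If $L$ is complete outside the origin and $|K|R^2$ is bounded, then $L$ is flat.
\end{theorem}

The main theorem uses the following terminology, taken from~\cite{dyn}.

\begin{definition}
Let $\cM$ be the space of non-flat, properly embedded minimal surfaces in $\R^3$, with the topology
of smooth convergence on compact sets. Let $\cM_1$ consist of those $\Sigma\in\cM$ that contain
$\vec 0$ and satisfy $|K|\leq 1=|K|(\vec 0)$. Let $G$ be the group of {\it dilations}
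$x\mapsto\la(x-p)$, where $\la>0$ and $p\in\R^3$.
\begin{enumerate}
\item For $M\in\cM$, the set $D(M)$ consists of the surfaces in $\cM$ that are $C^2$-limits on
compact sets of sequences $\la_n(M-p_n)$ with $|p_n|\to\infty$. We put $D_1(M)=D(M)\cap\cM_1$.
If $M\in D(M)$, then $M$ is {\it quasi-dilation-periodic}.
\item A non-empty set $\Delta\subset D(M)$ is {\it $D$-invariant} if it contains $D(\Sigma)$
whenever it contains $\Sigma$. It is {\it minimal} if, in addition, no proper subset of it is
$D$-invariant. The members of minimal $D$-invariant sets are the {\it minimal elements} of $D(M)$.
\end{enumerate}
\end{definition}

\begin{theorem}[Dynamics Theorem]\label{dynamics}
A surface $M\in\cM$ has finite total curvature exactly when $D(M)$ is empty. If $M$ has infinite
total curvature, the following hold.
\begin{enumerate}
\item $D_1(M)$ is compact and non-empty.
\item For each $\Sigma\in D(M)$, the set $D(\Sigma)$ is a closed subset of $D(M)$, and it is
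$D$-invariant unless it is empty. If $\Delta\subset D(M)$ is $D$-invariant, then so is the closure
$\overline{G\Delta}$. In particular, $\overline\Delta$ is $D$-invariant when $\Delta$ contains the
dilations of its members.
\item Let $\Delta\subset D(M)$ be a minimal $D$-invariant set other than a single surface of finite
total curvature. Then $\Delta=D(\Sigma)=\overline{G\Sigma}$ for each $\Sigma\in\Delta$.
Hence all minimal $D$-invariant sets are closed and connected.
\item Each $D$-invariant subset of $D(M)$, including $D(M)$ itself, contains a minimal element.
\item If all members of a $D$-invariant set $\Delta\subset D(M)$ have infinite total curvature,
then there is a minimal element in $\Delta\cap\cM_1$. Every such element is
quasi-dilation-periodic.
\item A minimal element with finite genus and infinite total curvature is a helicoid or a Riemann
minimal example.
\item In a minimal element with more than one end, each middle end is smoothly asymptotic to a
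plane or to an end of a catenoid.
\end{enumerate}
\end{theorem}

This is Theorem~1.3 of~\cite{dyn}, with one exception. There, item~2 asserts that
$\overline\Delta$ is $D$-invariant even if $\Delta$ omits some dilations of its members. We do not
prove that version, and we believe it to be false; Remark~\ref{closure} explains why. No other
item depends on it.

The proof in~\cite{dyn} takes its hard step from the Quadratic Curvature Decay Theorem
of~\cite{rem}. That theorem is deduced from the Local Removable Singularity Theorem, which in turn
needs the stability of limit leaves and a delicate study of non-proper leaves. This study uses
either Colding--Minicozzi theory or a separate appendix of~\cite{rem}. The recent
survey~\cite{perez} describes the same route. Our argument removes no singularity and does not
distinguish proper leaves from non-proper ones. The only deep results that we quote concern planar
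domains and middle ends. They enter only in items~6 and~7, as they do in~\cite{dyn}.

Several ingredients are borrowed. The statements of Theorems~\ref{half} and~\ref{decay} follow
from~\cite{rem}, so only their proofs are at issue. From~\cite{rem} we take the idea of blowing
down to a leaf in a half-space, the metric $\wt g$, and the estimate in Step~1 of
Section~\ref{sechalf}. The second half of the proof of Lemma~\ref{sheet} is the Stability Lemma
of~\cite{rem}, found independently in~\cite{cm5}. Concluding by parabolicity is also a familiar
device in this subject. Section~\ref{secdyn} follows the outline of~\cite{dyn}.

The simplification comes from two observations. First, a single radial flow, together with
Bernstein's theorem, shows that $\wt g$ has quadratic area growth. Second, infinite density at
infinity produces planar leaves arbitrarily close to the origin, so Theorem~\ref{half} excludes all
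non-flat leaves of a blow-down at once.

\section{Preliminaries.}

Besides Bernstein's theorem on entire minimal graphs, we use the following classical facts.

\begin{description}
\item[(A)] A complete minimal surface of bounded curvature in a half-space of $\R^3$ is a
plane~\cite{xavier}. Two disjoint, connected, properly immersed minimal surfaces in $\R^3$ are
planes~\cite{hm}.
\item[(B)] If $\wt g$ is a complete conformal metric on the unit disk and $P\geq 0$, then
$\wt\Delta v-\wt Kv+Pv=0$ has no positive solution~\cite{fs}.
\item[(C)] If the balls of radius $T$ about a point of a complete Riemannian surface have area
$O(T^2)$, then its positive harmonic functions are constant~\cite{cy}.
\item[(D)] A properly embedded minimal surface with compact boundary and finite total curvature has
finitely many ends, each smoothly asymptotic to a plane or to an end of a
catenoid~\cite{pr,schoen}.
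\end{description}

The next two theorems are needed only for items~6 and~7, respectively.

\begin{theorem}[\cite{collin,lr,planar,mr}]\label{genus0}
The surfaces of genus zero in $\cM$ are the catenoids, the helicoids and the Riemann minimal
examples.
\end{theorem}

The ends of a surface in $\cM$ with more than one end are linearly ordered by height~\cite{fm}. A
{\it middle end} is one that is neither highest nor lowest. We quote~\cite{ckmr} in the form used
in~\cite{dyn}.

\begin{theorem}[\cite{ckmr}]\label{middle}
Each middle end of $\Sigma\in\cM$ is represented by a one-ended proper subdomain $E$ with compact
boundary and $\Area(E\cap\B(t))=O(t^2)$. Moreover, after a rotation, there are two disjoint ends
$C^+,C^-$ of horizontal planes or vertical catenoids, disjoint from $E$, such that outside a
compact set $E$ is the part of $\Sigma$ between $C^+$ and $C^-$.
\end{theorem}

We next recall the monotonicity formula. Let $S$ be a properly embedded minimal surface whose
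boundary is compact, possibly empty, of length $\ell$. For $p\notin\partial S$ put
$A(s)=\Area(S\cap\B(p,s))$ and
\[
\Theta(S)=\liminf_{t\to\infty}A(t)/t^2\in[0,\infty],
\]
which does not depend on $p$. The divergence theorem on $S$, applied to the field
$(\max\{|x-p|,s\}^{-2}-t^{-2})_+\,(x-p)$, gives for $0<s<t$
\begin{equation}\label{mono}
\frac{A(s)}{s^2}+\int_{S\cap\{s<|x-p|<t\}}\frac{|(x-p)^\perp|^2}{|x-p|^4}
\leq\frac{A(t)}{t^2}+\frac{\ell}{2\operatorname{dist}(p,\partial S)}.
\end{equation}

Finally we discuss limits. Let $U$ be $\R^3$ or $\R^3-\{\vec 0\}$. Call a sequence $S_n$ of
injectively immersed minimal surfaces {\it tame in $U$} if for each compact $Q\subset U$ there are
$\eta,c>0$ with the following property. For large $n$, the closed intrinsic ball of radius $\eta$
about any point of $S_n\cap Q$ is compact, misses $\partial S_n$, and has $|K|\leq c$.

Such surfaces are locally graphs of uniform size. By the usual Arzel\`a--Ascoli and monodromy
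arguments (see~\cite{pr} and \cite[Appendix~B]{cm4}), a subsequence converges to a minimal
lamination $\cL$ of $U$, in the following sense.

\begin{description}
\item[(L1)] $\cL$ is the limit in $U$ of the sets $S_n$. It is a disjoint union of connected,
injectively immersed minimal surfaces, its {\it leaves}. They are complete if $U=\R^3$, and
complete outside the origin otherwise. In particular, a flat leaf is the intersection of $U$ with a
plane.
\item[(L2)] Suppose $q_n\in S_n$ tends to a point $q$ of a leaf $L$. Let $\Omega$ be a compact disk
around a lift $\wh q$ of $q$ in the universal cover $\wh L$, and let $N$ be the unit normal of
$\wh L$. For large $n$ there are functions $u_n$ on $\Omega$, tending smoothly to $0$, such that
$x+u_nN$ is a local diffeomorphism into $S_n$ that sends a point $\wh q_n$ to $q_n$, with
$\wh q_n\to\wh q$.
\end{description}

\begin{lemma}\label{sheet}
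Each point $q$ of a non-flat leaf $L$ of $\cL$ has a neighborhood in $\R^3$ which $S_n$ meets in a
single graph for all large $n$. Hence, if $Q\subset U$ is compact and
$\Area(S_n\cap Q)\to\infty$, then some flat leaf meets $Q$.
\end{lemma}

\begin{proof}
Suppose the first assertion fails. Along a subsequence, $S_n$ then meets the normal line of $L$ at
$q$ in two distinct points that tend to $q$. Let $u_n,u_n'$ be the corresponding functions in~(L2),
with $u_n(\wh q)<u_n'(\wh q)$. As $S_n$ is injectively immersed, the set $\{u_n=u_n'\}$ is open and
closed in $\Omega$, hence empty. The positive functions $u_n'-u_n$ solve linear elliptic equations
that converge to the Jacobi equation. Normalize them at $\wh q$ and let $\Omega$ exhaust $\wh L$.
Harnack's inequality yields a limit $v>0$ on $\wh L$ with $\Delta v=2Kv$.

If $U=\R^3-\{\vec 0\}$, the complete metric $\wt g$ has curvature $\wt K=R^2(K+\Delta\log R)$, and
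$\Delta\log R=2|x^\perp|^2/R^4\geq 0$. Therefore
\[
\wt\Delta v-\wt Kv+Pv=0,\qquad P=R^2(\Delta\log R-K)\geq 0 .
\]
If $U=\R^3$, the same equation holds with $R$ replaced by $1$. By~(B), $\wh L$ is conformally $\C$.
The positive superharmonic function $v$ is then constant, so $K\equiv 0$, a contradiction. The
second assertion follows by covering $Q$ with finitely many neighborhoods.
\end{proof}

In particular, $C^2$-convergence to a surface in $\cM$ is smooth and has multiplicity one. By
Allard's theorem~\cite{allard}, convergence in $\cM$ is the same as weak convergence of area
measures, so $\cM$ is metrizable.

\begin{lemma}\label{limit}
If $U=\R^3$, $\vec 0\in\cL$ and $|K|\leq 1=|K|(\vec 0)$ on $\cL$, then $\cL\in\cM_1$ and
$S_n\to\cL$ smoothly with multiplicity one. In particular, $\cM_1$ is compact.
\end{lemma}

\begin{proof}
By~(A), the leaf through $\vec 0$ meets every plane, so no leaf is flat. By Lemma~\ref{sheet},
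$\cL$ is a properly embedded surface and the multiplicity is one. By~(A) again, $\cL$ is connected.
\end{proof}

\section{Proof of the Punctured Half-space Theorem.}\label{sechalf}

We will show that $\wt g$ has quadratic area growth and then apply~(C) to $x_3$.

\begin{proof}[Proof of Theorem~\ref{half}]
Suppose that $L$ is not flat. Then $x_3>0$ on $L$ by the maximum principle. Every sequence of
homothetic copies $\rho_n^{-1}L$ is tame in $\R^3-\{\vec 0\}$, and its limits lie in
$\{x_3\geq 0\}$. Consider the scale-invariant function
\[
\psi=\frac{R\,|\nabla x_3|}{x_3},
\]
which is the $\wt g$-norm of $d\log x_3$.

\medskip\noindent
{\it Step 1. There is $\de\in(0,1)$ such that $\psi\leq 1/4$ on $L^-=L\cap\{x_3<\de r\}$.}

Otherwise there are $q_n\in L$ with $\psi(q_n)>1/4$ and $x_3(q_n)/|q_n|\to 0$. Pass to a
subsequence along which $|q_n|^{-1}L$ converges and $q_n/|q_n|\to q\in\{x_3=0\}$. By the maximum
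principle, the leaf through $q$ is $\{x_3=0\}-\{\vec 0\}$, whose universal cover is conformally
$\C$. The functions $u_n$ in~(L2) are now heights, so they are positive solutions of the minimal
surface equation that tend smoothly to $0$. By Harnack's inequality, a subsequence of
$u_n/u_n(\wh q_n)$ converges smoothly on compact sets to a positive harmonic function on $\C$. This
function is constant. Hence $\psi(q_n)\leq(|Du_n|/u_n)(\wh q_n)\to 0$, a contradiction.

Outside $L^-$ we have $\psi\leq R/x_3\leq 2/\de$. Thus $\psi\leq 2/\de$ on all of $L$.

\medskip\noindent
{\it Step 2. The radial flow.}

On $L^-$ we have $|\nabla x_3|\leq x_3/(4R)\leq 1/4$. So $L^-$ is locally a graph
$x_3=u(x_1,x_2)$, with
\[
|Du|=\frac{|\nabla x_3|}{\sqrt{1-|\nabla x_3|^2}}\leq\frac{u}{2r}.
\]
Let $V=(x_1,x_2,r\,\partial_ru)$ be the tangent field on $L^-$ that projects to $r\,\partial_r$.
Put $h=\log(\de r/x_3)$, with $h=-\infty$ on the $x_3$-axis, so that $L^-=\{h>0\}$. Then
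\begin{equation}\label{flow}
|V|_{\wt g}\leq 1,\qquad \tfrac12\leq Vh\leq\tfrac32 .
\end{equation}
Since $\wt g$ is complete, the flow $\Phi_t$ of $V$ is defined on $L^-$ for all $t\geq 0$. It can
be run backwards as long as $h$ stays positive.

The map $\Phi_t$ covers the homothety of ratio $e^t$ of the horizontal plane, so it preserves
$r^{-2}dx_1dx_2$. The area element of $\wt g$ is this form multiplied by
$\sqrt{1+|Du|^2}\,r^2/R^2\in[\frac12,1]$. Hence {\it $\Phi_t$ multiplies $\wt g$-areas by at most
$2$, for every $t\geq 0$.}

\medskip\noindent
{\it Step 3. There is $a>0$ such that $L\cap\{h\leq 2,\ \rho\leq R\leq e\rho\}$ has $\wt g$-area at
most $a$ for all $\rho>0$.}

Otherwise, some convergent sequence $L_n=\rho_n^{-1}L$ has area tending to infinity in the compact
set $\{h\leq 2,\ 1\leq R\leq e\}\subset\{x_3>0\}$. By Lemma~\ref{sheet}, a flat leaf of the limit
meets this set. As this leaf lies in $\{x_3\geq 0\}$, it is a plane $\{x_3=b\}$ with $b>0$.

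By~(L2), for large $n$ the surface $L_n$ contains a graph over the disk $\{r\leq 2b/\de\}$ whose
boundary lies in $\{x_3<\de r\}$. Under the radial flow of $L_n$, this boundary sweeps out a graph
over the rest of the plane. The two graphs join smoothly, because $L_n$ is locally a graph along
their common boundary. So $L_n$ contains an entire minimal graph. By Bernstein's theorem $L$ is
flat, a contradiction.

\medskip\noindent
{\it Step 4. Area growth.}

After a homothety, fix $o\in L$ with $|o|=1$. Let $B_T$ be the $\wt g$-ball of radius $T\geq 1$
about $o$. On $B_T$ we have $|\log R|\leq T$, and Step~1 gives $\log x_3\geq\log x_3(o)-2T/\de$.
So $h\leq cT$ on $B_T$, with $c>0$ independent of $T$. By Step~3, the set
$Z_T=B_T\cap\{h\leq 2\}$ has $\wt g$-area at most $3aT$.

Take a point of $B_T$ where $h>2$, and flow it backwards in unit steps of time until $h\leq 2$.
By~\eqref{flow}, $h$ stays positive, at most $2cT$ steps are needed, and each step has
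$\wt g$-length at most $1$. Therefore
\[
B_T\subset Z_T\cup\bigcup_{1\leq j\leq 2cT}\Phi_j\bigl(Z_{(1+2c)T}\cap L^-\bigr).
\]
By Step~2, the $\wt g$-area of $B_T$ is at most $3aT+12ac(1+2c)T^2$. The function $x_3$ is positive
and harmonic for the conformal metric $\wt g$, so it is constant by~(C). This contradicts that $L$
is not flat.
\end{proof}

\section{An application of Theorem~\ref{half}.}

We now prove the two cases of the Quadratic Curvature Decay Theorem that the Dynamics Theorem
requires.

\begin{theorem}\label{decay}
Let $S\subset\R^3$ be a connected, properly embedded minimal surface with compact boundary, on
which $|K|R^2$ is bounded. If $\partial S=\emptyset$ or $\Theta(S)<\infty$, then $S$ has finite
total curvature.
\end{theorem}

\begin{proof}
We may assume that $S$ is non-compact and $\vec 0\notin\partial S$. If $\rho_n\to\infty$, then
$S_n=\rho_n^{-1}S$ is tame in $\R^3-\{\vec 0\}$. We call its subsequential limits {\it blow-downs},
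and we claim that all their leaves are flat.

Suppose that $\Theta(S)<\infty$. By~\eqref{mono}, the scale-invariant integral
$\int_{S-\B(s)}|x^\perp|^2/R^4$ tends to $0$ as $s\to\infty$. So $\langle x,N\rangle\equiv 0$ on
every leaf. Differentiating, we find that the non-zero tangent vector $x$ lies in the kernel of
$dN$. Hence $K\equiv 0$.

Suppose instead that $\Theta(S)=\infty$, so that $\partial S=\emptyset$. For each $\ve>0$,
\eqref{mono} gives
\[
\Area(S_n\cap\{\ve\leq R\leq 2\ve\})\geq 3\Area(S_n\cap\B(\ve))\to\infty .
\]
By Lemma~\ref{sheet}, the blow-down has a flat leaf within distance $2\ve$ of $\vec 0$. A non-flat
leaf $L$ would lie on one side of it, so $\langle x,\nu_\ve\rangle\geq-2\ve$ on $L$ for some unit
vector $\nu_\ve$. Letting $\ve\to 0$ gives a unit vector $\nu$ with $\langle x,\nu\rangle\geq 0$ on
$L$. This contradicts Theorem~\ref{half}, and the claim is proved.

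Apply the claim with $\rho_n=|q_n|$, for divergent sequences $q_n\in S$. It follows that
$|K|R^2\to 0$ at infinity. A standard argument (compare~\cite{bjm}) now shows that
$|\nabla R|\to 1$. Given $\ve\in(0,1)$, choose a ball $\B(\rho)$ which meets $S$ and contains
$\partial S$, and outside which $\sqrt{|K|}\,R\leq\ve$. Let $\gamma\colon[0,l]\to S$ be a shortest
unit-speed path from $S\cap\overline\B(\rho)$ to a point $q$ with $|q|>\rho$. The function
$f=\langle\gamma,\gamma'\rangle$ satisfies $f(0)\geq 0$ and
$f'=1+\langle\gamma,\gamma''\rangle\geq 1-\ve$. Hence
\[
|q|\,|\nabla R|(q)\geq f(l)\geq(1-\ve)(|q|-\rho),
\]
and $|\nabla R|\to 1$ at infinity.

This has two consequences. First, $R$ has no critical points far out, so the surfaces
$S\cap\overline\B(\rho)$ have a fixed topological type for large $\rho$. Second, every leaf of a
blow-down is a punctured plane through $\vec 0$. Any two of these meet, so a blow-down has a single
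leaf $\Pi$.

Fix $S_n\to\Pi$. For large $n$, each component of $S_n\cap\partial\B(1)$ lies in a thin annulus
around the circle $\Pi\cap\partial\B(1)$, and by~(L2) it projects to this circle as a covering.
Being a simple closed curve in an annulus, it covers the circle only once. So it converges smoothly
to the circle, and its total geodesic curvature in $S_n$ tends to $2\pi$. The Gauss--Bonnet formula
now bounds $\int_{S\cap\B(\rho_n)}|K|$ independently of $n$.
\end{proof}

\section{Proof of the Dynamics Theorem.}\label{secdyn}

Limits under dilations are produced by the usual point-picking argument.

\begin{lemma}\label{pick}
Let $S$ be a properly embedded minimal surface with compact boundary, on which $|K|R^2$ is
unbounded. Then there are $p_n\in S$ and $\la_n>0$, with $|p_n|\to\infty$ and
$\la_n|p_n|\to\infty$, such that $\la_n(S-p_n)$ converges to a surface in $\cM_1$.
\end{lemma}

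\begin{proof}
Put $k=\sqrt{|K|}$ and take $z_n\in S$ with $k(z_n)|z_n|\to\infty$. Then $|z_n|\to\infty$. Let
$d_n(x)=\frac12|z_n|-|x-z_n|$, and let $p_n$ maximize $k\,d_n$ on the compact set
$S\cap\{d_n\geq 0\}$. Put $\la_n=k(p_n)$ and $t_n=\la_nd_n(p_n)$. Then $|p_n|\geq\frac12|z_n|$ and
\[
\la_n|p_n|\geq t_n\geq\tfrac12k(z_n)|z_n|\to\infty .
\]
For large $n$, the surface $\la_n(S-p_n)$ has no boundary in $\B(t_n)$. There it satisfies
$k\leq t_n/(t_n-R)$, with equality at $\vec 0$. Lemma~\ref{limit} applies to a subsequence.
\end{proof}

We record five observations, in which $M\in\cM$ is arbitrary.

\begin{description}
\item[(i)] {\it If $\la_n(M-p_n)$ converges in $\cM$ and $|p_n|\to\infty$, then
$\la_n|p_n|\to\infty$. Hence the sets $p_n+\la_n^{-1}Q$ diverge for every compact $Q$.}

Otherwise $\la_n|p_n|$ is bounded along a subsequence, so $\la_n\to 0$. Take $q\in M$ with
$K(q)\neq 0$. The points $\la_n(q-p_n)$ stay bounded while the curvature at them blows up, which is
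impossible.

\item[(ii)] {\it $D(M)$ is closed in $\cM$, is $G$-invariant, and lies in $\overline{GM}$.}

Indeed, $D(M)=\bigcap_j\overline{\{\la(M-p)\mid\la>0,\ |p|\geq j\}}$. Also, if
$\la_n(M-p_n)\to\Sigma$, then $\mu\la_n\bigl(M-(p_n+\la_n^{-1}q)\bigr)\to\mu(\Sigma-q)$, and the
new centers diverge by~(i).

\item[(iii)] {\it A closed $G$-invariant subset of $\cM$ contains $D(\Sigma)$ whenever it contains
$\Sigma$.}

This holds because $D(\Sigma)\subset\overline{G\Sigma}$.

\item[(iv)] {\it If $M$ has finite total curvature, then $D(M)=\emptyset$. If $M$ has finite genus,
then all surfaces in $D(M)$ have genus zero.}

By~(i), each compact domain of a surface in $D(M)$ is a smooth limit of rescaled domains that
diverge in $M$. In the first case their total curvature tends to zero. In the second case they
eventually have genus zero.

\item[(v)] {\it Let $S$ be a non-compact, properly embedded minimal surface with compact boundary.
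Then $\Theta(S)\geq\pi$. If $\la_n(S-p_n)\to\Sigma\in\cM$ with $|p_n|\to\infty$, then
$\Theta(\Sigma)\leq\Theta(S)$.}

Letting $t\to\infty$ in~\eqref{mono} gives $s^{-2}\Area(S\cap\B(p,s))\leq\Theta(S)+o(1)$ as
$|p|\to\infty$, uniformly in $s$. For the first assertion take $p\in S$ and let $s\to 0$. For the
second take $p=p_n$ and $s=\rho/\la_n$, with $\rho>0$ arbitrary.
\end{description}

\begin{proof}[Proof of Theorem~\ref{dynamics}]
If $M$ has finite total curvature, then $D(M)=\emptyset$ by~(iv). If not, $|K|R^2$ is unbounded by
Theorem~\ref{decay}, and Lemma~\ref{pick} gives $D_1(M)\neq\emptyset$. The set $D_1(M)$ is compact
by~(ii) and Lemma~\ref{limit}. This proves the first assertion and item~1.

By~(ii) and~(iii), $D(M)$ is $D$-invariant, and so is each of its non-empty, closed, $G$-invariant
subsets. This applies to $D(\Sigma)$ and to $\overline{G\Delta}$, which proves item~2.

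Let $\Delta$ be as in item~3 and let $\Sigma\in\Delta$. If $\Sigma$ had finite total curvature,
$\{\Sigma\}$ would be $D$-invariant and hence equal to $\Delta$, which is excluded. So $D(\Sigma)$
is a $D$-invariant subset of $\Delta$, and thus $D(\Sigma)=\Delta$. Now~(ii) gives
$\overline{G\Sigma}\subset\Delta\subset\overline{G\Sigma}$. Since $G\Sigma$ is path connected,
item~3 follows.

For item~4, let $\Delta$ be $D$-invariant. A member of finite total curvature forms a minimal
$D$-invariant set by itself, so assume there is none. Then each $D$-invariant subset of $\Delta$
contains a closed one of the form $D(\Sigma)$, and so meets the compact set $\cM_1$ by item~1.
Consequently, a chain of closed $D$-invariant subsets of $\Delta$ has non-empty intersection. By
Zorn's lemma, some $\Delta'$ is minimal among these closed subsets. Every $D$-invariant subset of
$\Delta'$ contains a closed one, so $\Delta'$ is a minimal $D$-invariant set.

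The set $\Delta'$ meets $\cM_1$, which gives the first part of item~5. By item~3, every minimal
element $\Sigma$ of infinite total curvature lies in $D(\Sigma)$, which gives the second part. If
such a $\Sigma$ has finite genus, then it has genus zero by~(iv), and Theorem~\ref{genus0} gives
item~6.

It remains to prove item~7. Let $\Sigma$ be a minimal element with a middle end, and take $E$ and
$C=C^+\cup C^-$ from Theorem~\ref{middle}. As $\Theta(E)<\infty$, by Theorem~\ref{decay} and~(D) it
suffices to show that $|K|R^2$ is bounded on $E$. Suppose it is not. Then Lemma~\ref{pick} gives a
limit $\la_n(E-p_n)\to\Sigma'\in\cM_1$.

Since $|K|R^2$ is bounded on $C$ and $\la_n|p_n|\to\infty$, the curvature of $\la_n(C-p_n)$ tends
to zero on compact sets. If these surfaces met a fixed ball for infinitely many $n$, a limit of the
tame sequence $\la_n((E\cup C)-p_n)$ would have both $\Sigma'$ and a plane as leaves, contrary
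to~(A). So for each $\rho$ and all large $n$, the ball $\B(p_n,\rho/\la_n)$ lies between $C^+$ and
$C^-$, in the region where $\Sigma$ coincides with $E$. Hence $\Sigma'\in D(\Sigma)$.

Item~3 now gives $\Sigma\in D(\Sigma')$. The closure $F$ of $\Sigma-E$ is non-compact, since
$\Sigma$ has another end. By~(v),
\[
\Theta(E)+\pi\leq\Theta(E)+\Theta(F)\leq\Theta(\Sigma)\leq\Theta(\Sigma')\leq\Theta(E)<\infty .
\]
This contradiction completes the proof.
\end{proof}

\begin{remark}\label{closure}
We explain the wording of item~2. By~(ii), the condition $G\Delta=\Delta$ is automatic when all
members of the $D$-invariant set $\Delta$ are quasi-dilation-periodic. Without that condition there
is the following obstruction.

Suppose that $D(M)$ contains surfaces $\Sigma_n$ of finite genus that converge to a periodic
surface $\Sigma$ of positive genus. Let $\Delta$ consist of the $\Sigma_n$ and of all genus-zero
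surfaces in $D(M)$. By~(iv), $\Delta$ is $D$-invariant. Its closure is $\Delta\cup\{\Sigma\}$,
which contains only countably many surfaces of positive genus. But $D(\Sigma)$ contains every
translate of $\Sigma$. So $\overline\Delta$ is not $D$-invariant.

Morabito and Traizet~\cite{mt} add handles to a Riemann example along a prescribed bi-infinite
pattern of levels. If that pattern contains every finite pattern, then $D(M)$ should contain the
examples with exactly $2n+1$ consecutive handles, together with their periodic limit. This would be
the situation above. We have not verified the continuous dependence on the pattern that a formal
counterexample requires. Thus the unrestricted clause of~\cite{dyn} is neither proved nor formally
refuted here.
\end{remark}

\end{document}
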